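\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\f}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\e}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\foc}{\mathfrak{foc}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alter}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
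\newtheorem{hypth}[theo]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}
\title[Rigid automorphisms of arbitrary linking systems]{Rigid automorphisms of linking systems of arbitrary saturated fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a saturated fusion system over a finite 2-group. We prove that if the centric linking system of $\f$ has a noninner rigid automorphism, then $\f$ has a component isomorphic to the 2-fusion system of $\alter(4k+2)$, or of $\Omega^-_{2k+2}(q)$ with $q\equiv1\pmod 4$. The number of conjugacy classes of such components bounds the rank of the group of rigid outer automorphisms. Hence the list obtained by Villareal for the known quasisimple fusion systems is complete for all quasisimple fusion systems, and contains no exotic system. We make no assumption on local subsystems and do not use the classification of finite simple groups. The main step is a theorem that recognizes the alternating and orthogonal systems from one dihedral subgroup.
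\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime and let $\f$ be a saturated fusion system over a finite $p$-group $S$. Chermak proved that $\f$ has a centric linking system $\cl$, unique up to isomorphism \cite{Che13}. The isomorphism need not be unique, even modulo inner automorphisms. The ambiguity lies in the \emph{rigid} automorphisms of $\cl$, those which are the identity on $S$. Their outer classes form the kernel in the exact sequence
\[
1\to {\varprojlim}^1_{\mathcal O(\f^c)}(\mathcal Z_\f)\to\out(\cl)\xrightarrow{\ \mu_\cl\ }\out(\f)\to1 .
\]
By \cite{Oli13,GL16}, this kernel is the only higher limit of the center functor that can be nonzero, and it vanishes unless $p=2$. Since $\out(\cl)$ is the group of homotopy classes of self-equivalences of the classifying space of $\f$ \cite{BLO03}, the kernel consists of the self-equivalences that fusion does not detect.

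At the prime 2, Glauberman and Lynd showed that $\ker(\mu_\cl)$ is elementary abelian \cite{GL21}. Whether it is trivial has been decided one family at a time, for instance in \cite{AOV12,BMO19}. Villareal completed that work for the \emph{known} quasisimple fusion systems \cite{Vil25}. The simple 2-fusion systems have not been classified, so these computations leave open which fusion systems have a noninner rigid automorphism. We show that there are no sources other than the known ones.

Let $\mathfrak R$ consist of the groups
\[
\alter(4k+2)\qquad\text{and}\qquad\Omega^-_{2k+2}(q),\qquad k\geq1,\quad q\equiv1\pmod4 .
\]
Their 2-fusion systems are simple \cite[Theorem 5.6.18]{Asc21}. An \emph{$\mathfrak R$-component} of $\f$ is a subnormal subsystem isomorphic to one of these systems. Two components are \emph{conjugate} if their Sylow subgroups are $\f$-conjugate.

\begin{theo}[Main Result]\label{main}
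Let $\f$ be any saturated fusion system over a finite 2-group, with centric linking system $\cl$. The rank of $\ker(\mu_\cl)$ is at most the number of conjugacy classes of $\mathfrak R$-components of $\f$. In particular, $\mu_\cl$ is an isomorphism if $\f$ has no $\mathfrak R$-component.
\end{theo}

This removes the word ``known'' from \cite[Corollary 1.2]{Vil25}.

\begin{cor}\label{qs}
Let $\f$ be any quasisimple saturated fusion system over a finite 2-group. Then $\cl$ has a noninner rigid automorphism if and only if $\f$ is isomorphic to the 2-fusion system of one of the following groups:
\begin{enumerate}
\item $\PSL_2(q)$ with $q\equiv\pm1\pmod 8$;
\item $\mathrm P\Omega^-_{2n}(q)$ with $n\geq3$ and $q\equiv1\pmod4$;
\item $\alter(n)$ with $n\geq6$ and $n\equiv2,3\pmod4$.
\end{enumerate}
In these cases $|\ker(\mu_\cl)|=2$. If $\f$ is exotic, then $\out(\cl)\cong\out(\f)$.
\end{cor}

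The link between rigid automorphisms and components is the following configuration.

\begin{defn}\label{fund}
A nonabelian dihedral subgroup $D\leq S$ with center $\gen z$ is \emph{fundamental} in $\f$ if
\begin{enumerate}
\item[(i)] $z$ is fully centralized, $D\norm C_S(z)$, and $C_S(z)$ does not fuse the two $D$-classes of four-subgroups of $D$; and
\item[(ii)] for each four-subgroup $V\leq D$, some element of $\aut_\f(C_S(V))$ normalizes $V$ and moves $z$.
\end{enumerate}
\end{defn}

\begin{theo}\label{recog}
Every fundamental subgroup of a saturated 2-fusion system lies in an $\mathfrak R$-component, and is fundamental in it.
\end{theo}

To prove Theorem \ref{main}, we adjoin the rigid automorphisms to $S$ as central involutions. In Section 3 we show that their presence forces fundamental subgroups to exist. Sections 4--6 prove Theorem \ref{recog}. We construct a normal subgroup $B$ of $S$ which is a direct product of conjugates of $D$, and determine the essential subgroups that do not contain $B$. Their automorphisms lead to a subsystem that depends on only a few numerical invariants. Every possible set of invariants occurs in a product of groups in $\mathfrak R$, and this identifies the subsystem.

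Several ideas come from earlier work. Section 3 builds on Glauberman's study of weakly closed elements \cite{Gla68}, on the use of the Thompson subgroup in \cite{Che13,Oli13}, and on the norm argument and solitary offenders of \cite{GL16}. The four-subgroups of a fundamental subgroup correspond to the smallest of Aschbacher's blocks \cite{Asc81}. The arguments with transvections in Section 4 are of the kind used in \cite{McL69}. The closest recognition theorems that we know are Lynd's characterization of the 2-fusion system of $\PSL_4(q)$ \cite{Lyn15} and Oliver's classification in sectional rank at most 4 \cite{Oli16}. Among the groups in $\mathfrak R$, these concern $k\leq2$. Neither is used here.

\subsection*{Notation and terminology}
We write $c_g(x)={}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. A four-group counts as a dihedral group. The noncentral involutions of a nonabelian dihedral 2-group are its \emph{reflections}. The rank $\rk(P)$ is the largest rank of an elementary abelian subgroup of $P$. Otherwise we follow \cite{AKO11}.

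\section{Background on fusion systems and centric linking systems}

From now on $\f$ is a saturated fusion system over a finite 2-group $S$, and morphisms belong to $\f$ unless we say otherwise.

\subsection{Standard results}
We use the saturation axioms freely. In particular, each $P\leq S$ is carried to any given fully normalized conjugate by a morphism defined on $N_S(P)$, and similarly for centralizers. We also need the following facts.
\begin{enumerate}
\item[(F1)] The system $\f$ is generated by the automorphisms of $S$ and of the essential subgroups. For $P$ essential, let $H_P\leq\aut_\f(P)$ be generated by the automorphisms that extend to larger subgroups. Then $H_P/\inn(P)$ is strongly embedded in $\out_\f(P)$ \cite[I.3.3, I.3.5]{AKO11}.
\item[(F2)] By transfer, $Z(\f)\cap\foc(\f)\leq[S,S]$ \cite[\S I.8]{AKO11}.
\item[(F3)] If $Q\norm\f$ and $C_S(Q)\leq Q$, then $\f=\f_S(N)$ for a finite group $N$ with $Q\norm N$ and $C_N(Q)\leq Q$ \cite[III.5.10]{AKO11}.
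\item[(F4)] A subsystem $\e$ over $T$ is \emph{invariant} if $T$ is strongly closed, $\aut_\f(T)$ preserves $\e$, and $\e$ and $\aut_\f(T)$ generate all morphisms between subgroups of $T$. If $\e$ is saturated and invariant, then $O^{2'}(\e)\norm\f$ \cite{Cra11}.
\item[(F5)] If $Q\norm\f$, then $C_\f(Q)$ and $O^2(C_\f(Q))$ are normal in $\f$. If $\e\norm\f$, then there is a largest subgroup $X=C_S(\e)$ with $\e\leq C_\f(X)$, and $\f$ has a normal subsystem over it \cite[Chapters 6 and 7]{Asc11}.
\end{enumerate}

\subsection{The Thompson subgroup}
For a 2-group $H$, let $\A(H)$ be the set of elementary abelian subgroups of largest order, and let $J(H)=\gen{\A(H)}$. Since normalizers grow in 2-groups,
\begin{equation}\label{grow}
X\leq H\ \text{ and }\ J(N_H(X))=X\quad\text{imply}\quad X=J(H).
\end{equation}
If some member of $\A(H)$ acts nontrivially on a normal elementary abelian subgroup of $H$, then some member acts nontrivially and quadratically on it. This is the replacement theorem \cite[\S9.2]{KS04}.

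\begin{lem}\label{rank}
Let $A\in\A(H)$ and let $D\leq H$ be dihedral. Suppose that the distinct $A$-conjugates of $D$ generate their direct product, and that $|N_A(D):C_A(D)|\leq2$. Then $A$ normalizes $D$, and $C_A(V)V\in\A(H)$ for each four-subgroup $V\leq D$.
\end{lem}
\begin{proof}
Write $A=A_1\times A_2$ with $A_1=N_A(D)$, and set $n=|A_2|$. The group $U=\prod_{a\in A_2}{}^aV$ has order $4^n$ and is centralized by $C=C_{A_1}(V)$. The intersection $C\cap U$ is centralized by $A$, so it projects injectively into $C_V(A_1)$. Also $|A_1:C|\,|C_V(A_1)|\leq4$. Hence $|CU|\geq4^{n-1}|A|/n$. Thus $n=1$ and $CV\in\A(H)$.
\end{proof}

\subsection{Adjoining the rigid automorphisms}

\begin{lem}\label{adjoin}
Set $E=\ker(\mu_\cl)$. There is a saturated fusion system $\tilde\f$ over $\tilde S=S\times E$ in which $\f$ is invariant, and such that $Z(\tilde\f)\foc(\tilde\f)\leq S$.
\end{lem}
\begin{proof}
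By \cite[Theorem 1.2]{GL21}, $E$ is elementary abelian and lifts to a group of rigid automorphisms of $\cl$. Apply \cite[Theorem 9]{Oli10} to $\aut_\cl(S)\rtimes E$. It gives a saturated system $\tilde\f$ over $S\times E$ in which $\f$ is invariant, and a transporter system $\tilde\cl$ for $\tilde\f$ with $\cl\norm\tilde\cl$. Here $\aut_{\tilde\cl}(P)=\aut_\cl(P)\rtimes E$ for $P\in\f^c$, and $E$ acts on $\cl$ as given. The quotient $\tilde\f/S$ is the fusion system of $\out_\f(S)\rtimes E$. As $\out_\f(S)$ has odd order, $\foc(\tilde\f)\leq S$.

Let $t=ze\in Z(\tilde\f)$, with $z\in Z(S)$ and $e\in E$. For $P\in\f^c$, the group $P\times E$ is the product of $P$ and its centralizer in $\aut_{\tilde\cl}(P)$. So $\aut_\cl(P)$ normalizes it, and acts on it by morphisms of $\tilde\f$. Hence $t$ centralizes every $\aut_\cl(P)$. By Alperin's theorem for $\cl$, the automorphism $c_ze$ is trivial, and so $e=1$.
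\end{proof}

\section{Central involutions and fundamental subgroups}

The aim of this section is Theorem \ref{central}, which produces fundamental subgroups from involutions in $Z(S)$.

\subsection{Splitting the centralizer of a four-group}

\begin{lem}\label{split}
Let $D\leq S$ be nonabelian dihedral, let $y\in D$ have order 4, and set $z=y^2$. Suppose that $D$ satisfies Definition \ref{fund}(ii), and that $C_S(V)$ normalizes $D$ for each four-subgroup $V\leq D$. Then the following hold for each such $V$.
\begin{enumerate}
\item[(a)] There is $\sigma_V\in\aut_\f(C_S(V))$ of order 3, inverted by $c_y$, with $[C_S(V),\sigma_V]=V$. Its fixed subgroup $R_V$ satisfies $N_S(V)=V\gen y\times R_V$. In particular $\Phi(C_S(V))\leq R_V$.
\item[(b)] The stabilizer in $N_S(D)$ of the $D$-class of $V$ is $D\rtimes R_V$. Every involution in $R_V$ centralizes $D$.
\item[(c)] If $a\in N_S(D)$ is an involution, then either $a\in D\times C_{R_V}(D)$, or $a$ fuses the two classes of four-subgroups and $D\gen a$ is dihedral. In particular, $a$ centralizes $D$ if it centralizes $y$.
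\end{enumerate}
\end{lem}
\begin{proof}
We have $[C_S(V),y]=\gen z$. Thus $c_y$ and a suitable conjugate of it are involutions in $\aut_\f(C_S(V))$ which centralize $C_S(V)/V$ and together induce $\aut(V)$. Let $\sigma_V$ be the odd part of their product. Then $C_S(V)=V\times R_V$ and $[R_V,y]\leq R_V\cap V=1$. This proves (a). The first part of (b) follows by a Frattini argument.

Write $D=\gen{\rho,v}$, with $\gen\rho$ of index 2 and $v\in V$. An involution $r\in R_V$ centralizes $v$ and $y$, so ${}^r\rho\in\{\rho,\rho z\}$. In the second case $r$ acts on $V'\gen y$ as $y$ does, where $V'=\gen{z,v\rho}$. Then $r\in y^{\pm1}R_{V'}$, and $r^2\neq1$. This proves (b).

If $a$ preserves the classes, then (b) gives $a\in D\times C_{R_V}(D)$. Otherwise $D=\gen{v,{}^av}$, and $D\gen a=\gen{v,a}$ is dihedral.
\end{proof}

\subsection{Solitary four-groups}

\begin{defn}
For a four-group $V\leq S$, set $X_V=J(C_S(V))$ and $J_V=J(N_S(V))$. We call $V$ \emph{solitary} if $X_V$ is fully normalized, $X_V\neq J(S)$, and the three involutions of $V$ form an orbit of $\aut_\f(X_V)$.
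\end{defn}

Let $V$ be solitary. Then $N_S(V)=N_S(X_V)$. By \eqref{grow}, $J_V$ does not centralize $V$, so $N_S(V)$ fixes a unique involution $z_V\in V$. The extension axiom in $N_\f(X_V)$ shows that every automorphism of $V$ extends to an element of $\aut_\f(C_S(V))$. If $\vp$ is a morphism defined on $N_S(V)$, then \eqref{grow}, applied in $C_S(\vp(V))$, shows that $\vp(V)$ is solitary and $X_{\vp(V)}=\vp(X_V)$.

Let $W_V$ be the normal closure of $\aut_{J_V}(X_V)$ in $\aut_\f(X_V)$. It induces $\aut(V)$ on $V$. For $A\in\A(N_S(V))$, the group $C_A(V)V$ belongs to $\A(X_V)$ and so contains $\Omega_1Z(X_V)$. Therefore $[\Omega_1Z(X_V),W_V]\leq V$.

Now let $u\in\Omega_1Z(J_V)$. Then $W_V$ acts on the coset $uV$, and $J_V$ induces a single transposition there. The group $\aut_{J_V}(X_V)$ is normal in a Sylow 2-subgroup of $W_V$, so $W_V$ does not induce $\sym(4)$. Hence $W_V$ fixes exactly one element of $uV$. This element is fixed by $J_V$, so it has the form $uz_V^{\ep_V(u)}$. We have defined a homomorphism
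\[
\ep_V\colon\Omega_1Z(J_V)\to\mathbb F_2,\qquad\ep_V(z_V)=1 .
\]

\begin{prop}\label{control}
Let $t\in\Omega_1Z(S)$ be fixed by $\aut_\f(J(S))$. If $\ep_V(t)=0$ for every solitary $V$, then $t\in Z(\f)$.
\end{prop}
\begin{proof}
Suppose not. Compare subgroups $P$ lexicographically by $(\rk(P),|J(P)|)$. By (F1), some morphism moves $t$. Since $t\in P$ implies $t\in J(P)$, we can choose such a morphism $\vp$ with domain $X=J(X)$ as large as possible in this ordering. Then $X\neq J(S)$. By \eqref{grow}, every morphism defined on $N_S(X)$ or on $N_S(\vp(X))$ fixes $t$. Composing with such morphisms, we may assume that $X$ is fully normalized and that $W=\aut_\f(X)$ moves $t$. Let $\mathcal O$ be the $W$-orbit of $t$ in $Z=\Omega_1Z(X)$. It has odd length.

We first show:
\begin{quote}
$(*)$ If $A\leq N_S(X)$ is elementary abelian, $A\nleq X$, and $\rk(A)\geq\rk(X)$, then $t$ is the only fixed point of $A$ on $\mathcal O$.
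\end{quote}
Suppose that $A$ fixes $w^{-1}(t)$, where $w\in W$. After multiplying $w$ by an element of $C_W(t)$, we have $w\aut_A(X)w^{-1}\leq\aut_S(X)$. Then $w$ extends to $XA$, and so fixes $t$ by the choice of $X$.

By \eqref{grow}, $(*)$, and the replacement theorem, some $A\in\A(N_S(X))$ acts nontrivially and quadratically on $Z$. The orbits of $A$ on $Z$ are cosets of subgroups, so the product over an orbit of length at least 4 is trivial. The product over $\mathcal O$ is fixed by $W$, so it is not $t$. Thus some $o\in\mathcal O$ has $|A:C_A(o)|=2$. By $(*)$, $C_A(o)\gen o$ lies in $X$. It then belongs to $\A(X)$ and contains $Z$. So $A$ induces a transvection $\tau$ on $Z$, which fixes only $t$ in $\mathcal O$.

If $|\mathcal O|>3$, two orbits of $\tau$ give four elements of $\mathcal O$ with product 1. Some conjugate of $\tau$ moves exactly three of them, and therefore moves their product. This is impossible. Hence $|\mathcal O|=3$, and the products of pairs from $\mathcal O$ form a four-group $V$ whose involutions are a $W$-orbit. As $C_W(V)$ acts trivially on $\mathcal O$, $(*)$ gives $J(C_{N_S(X)}(V))=X$. By \eqref{grow}, $X=X_V$. So $V$ is solitary and $\ep_V(t)=1$, a contradiction.
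\end{proof}

\subsection{The subgroup generated by the solitary four-groups}
Call a normal dihedral subgroup $E$ of a 2-group $X$ \emph{tight, with root $w$}, if $C_E(X)=\gen w$ has order 2 and $|A:C_A(E)|\leq2$ for every elementary abelian $A\leq X$. Tight subgroups with different roots intersect trivially.

\begin{lem}\label{orth}
If $V$ is solitary, then $W_V$ fixes the root of every tight subgroup of $X_V$.
\end{lem}
\begin{proof}
Otherwise some $A\in\A(N_S(V))$ moves the root of some tight subgroup $E$. As $|A:A\cap X_V|\leq2$, the group $E$ has exactly two $A$-conjugates, and they generate their direct product. This contradicts Lemma \ref{rank}.
\end{proof}

For $H\leq S$, let $\V(H)$ be the set of solitary $V$ with $N_S(V)\leq H$. When $z=z_V$ for such a $V$, let $D_z(H)$ be generated by all $V'\in\V(H)$ with $z_{V'}=z$.

\begin{prop}\label{climb}
Let $H\leq S$ and $V\in\V(H)$.
\begin{enumerate}
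\item[(a)] $\rk(X_V)=\rk(H)$, and $z_V$ is the root of a tight subgroup of $J(H)$.
\item[(b)] If $w\neq z_V$ is the root of a tight subgroup of $J(H)$, then $\ep_V(w)=0$.
\item[(c)] The groups $D_z(H)$ are dihedral and generate their direct product. Every four-subgroup $V'$ of $D_z(H)$ belongs to $\V(H)$ and has $z_{V'}=z$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $|H|$. Set $z=z_V$, and let $D(V)$ be generated by the $C_H(z)$-conjugates of $V$. We claim that $D(V)$ is dihedral, that all its four-subgroups are $C_H(z)$-conjugate, and that its $H$-conjugates generate their direct product. This is clear if $V\norm H$. Otherwise choose a maximal subgroup $H_0$ of $H$ containing $N_S(V)$. All $H$-conjugates of $V$ lie in $\V(H_0)$, and the claim follows from (c) for $H_0$.

If $D(V)$ is nonabelian, then Lemma \ref{split} applies to it. So in every case Lemma \ref{rank} applies to $D(V)$ and each $A\in\A(H)$. It shows that $\rk(X_V)=\rk(H)$ and $D(V)\norm J(H)$. Since $J_V\leq J(H)$, the group $D(V)$ is tight in $J(H)$ with root $z$. This proves (a).

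Let $E$ be tight in $J(H)$ with root $w\neq z$. Then $E$ centralizes $V$. Lemma \ref{rank}, with $A\in\A(X_V)$, gives $E\leq X_V$. Suppose that $E\leq Z(X_V)$. For every $A\in\A(H)$ we then have $E\leq C_A(V)V$, and so $[E,A]\leq E\cap D(V)=1$. This is impossible. Hence $E$ is tight in $X_V$, and (b) follows from Lemma \ref{orth}.

Suppose next that $V'\in\V(H)$ commutes with $V$ and that $z_{V'}=z$. As before, $V'\leq X_V$. Since $W_V$ moves $z$, the normal dihedral subgroup $D(V')\cap X_V$ of $X_V$ is not tight. It is therefore central, and $X_V\leq X_{V'}$. By symmetry $X_V=X_{V'}$, and so $V=V'$.

Choose a dihedral subgroup $E\norm C_H(z)$ of largest order such that all its four-subgroups $V'$ lie in $\V(H)$ and have $z_{V'}=z$. Suppose that some $V'\in\V(H)$ with $z_{V'}=z$ is not contained in $E$. Then $V'$ centralizes no four-subgroup of $E$. So $EV'$ is dihedral of order $2|E|$, by Lemma \ref{split}(c) when $E$ is nonabelian. Its other dihedral maximal subgroup lies in $D(V')$, and equals $D(V')$ by the choice of $E$. Now $EV'=ED(V')$ contradicts that choice. Thus $E=D_z(H)$.

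The groups $D_z(H)$ are normal in $J(H)$, and $J(H)$ fixes only $\gen z$ in $D_z(H)$. So they commute with each other. By (b), the elements $z$ are independent. The kernel of the multiplication map $\prod_z D_z(H)\to J(H)$ therefore has no nontrivial fixed point under $J(H)$, and is trivial.
\end{proof}

Let $c(\f)$ be the number of $\f$-classes of centers of fundamental subgroups. Let $Z_J(\f)$ be the subgroup of $\Omega_1Z(J(S))$ fixed by $\aut_\f(J(S))$.

\begin{theo}\label{central}
The subgroup $Z_J(\f)\cap Z(\f)[S,S]$ has index at most $2^{c(\f)}$ in $Z_J(\f)$.
\end{theo}
\begin{proof}
Set $\Gamma=\aut_\f(J(S))$, and let $O$ be the $\Gamma$-orbit of some $z_V$. By Proposition \ref{climb}(a), $O$ consists of roots of tight subgroups of $J(S)$. It lies in $[S,S]$ and contains a fully centralized element $z$. If $V$ is solitary and $z_V\in O$, then there is a morphism $\vp\colon C_S(z_V)\to C_S(z)$ taking $z_V$ to $z$. It restricts to an element of $\Gamma$ and carries $V$ into $D_z(S)$. Hence $\ep_V=\ep_{\vp(V)}$ on $Z_J(\f)$.

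The maps $\ep_V$ with $z_V\in O$ thus have at most two restrictions to $Z_J(\f)$. If they have two, then $D_z(S)$ is fundamental. So $Z_J(\f)$ has a subgroup of index at most $2^{c(\f)}$ on which $\ep_V$ depends only on the orbit of $z_V$.

Let $t$ lie in this subgroup. Multiply $t$ by all elements of those orbits $O$ for which the common value is 1, and call the result $t'$. Then $t'\in Z_J(\f)$, and $\ep_V(t')=0$ for every $V$ by Proposition \ref{climb}(b). By Proposition \ref{control}, $t'\in Z(\f)$.
\end{proof}

\section{The conjugates of a fundamental subgroup}

The following hypotheses are in force in Sections 4--6.

\begin{hypth}\label{hyp}
The set $\X$ is a nonempty union of $\f$-classes of involutions. In each class we have chosen an element $z$ and a fundamental subgroup $D$ with center $\gen z$. For $w$ in that class, fix a morphism $\psi_w\colon C_S(w)\to C_S(z)$ with $\psi_w(w)=z$, where $\psi_z$ is the identity. Set $J=J(S)$.
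\end{hypth}

By Lemma \ref{split}, $C_S(z)=D\rtimes R_V$. All involutions of this group lie in $D\times C_{R_V}(D)$, and both of these factors are normal in $C_S(z)$.

We also note that nonabelian dihedral direct factors of a 2-group generate their direct product if their centers are distinct. Indeed they commute, and the central involution of one of them is not a product of squares in its centralizer.

\subsection{The base group}

\begin{lem}\label{ZJ}
\begin{enumerate}
\item[(a)] An element $w\in\X$ lies in $Z(J)$ if and only if the image of $\psi_w$ contains $D$. In that case $\psi_w^{-1}(D)$ is a direct factor of $J$.
\item[(b)] Let $w_1,\dots,w_l\in\X$ generate an abelian group $E$ with $E\leq\Phi(C_S(E))$. Then some morphism carries $E$ into $Z(J)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that the image contains $D$. Set $D_w=\psi_w^{-1}(D)$ and $X=J(C_S(w))$. By Lemma \ref{rank}, $D_w\leq X$, and so $D_w$ is a direct factor of $X$. Distinct $N_S(X)$-conjugates of $D_w$ have distinct centers. By Lemma \ref{rank} again, $J(N_S(X))$ centralizes $w$, and so equals $X$. Thus $X=J$ by \eqref{grow}. In particular $D\leq J$. Conversely, if $w\in Z(J)$, then $\psi_w(J)=J\geq D$.

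(b) We may assume that $E$ is fully centralized. Let $\psi=\psi_{w_j}$. Then $\psi(E)\leq\Phi(C_S(z))$ centralizes the elements of order 4 in $D$. By Lemma \ref{split}(c), $D\leq C_S(\psi(E))=\psi(C_S(E))$. Now apply (a).
\end{proof}

Write $\X\cap Z(J)=\{z_i\mid i\in\Lambda\}$ and $m=|\Lambda|$. Set $D_i=\psi_{z_i}^{-1}(D)$, and choose $y_i\in D_i$ of order 4. For $I\subseteq\Lambda$ we have direct products
\[
B_I=\prod_{i\in I}D_i,\qquad Y_I=\prod_{i\in I}\gen{y_i},\qquad Z_I=\prod_{i\in I}\gen{z_i}.
\]
Set $z_I=\prod_{i\in I}z_i$. Write $B$, $Y$, $Z$ for $B_\Lambda$, $Y_\Lambda$, $Z_\Lambda$, and set $\hat B=BC_S(B)$.

Since $\sigma_V$ normalizes every subgroup between $V$ and $C_S(V)$, it can be pulled back along $\psi_{z_i}$. So Lemma \ref{split} applies to each $D_i$, and $C_S(z_i)=D_i\rtimes R_V$ for each four-subgroup $V\leq D_i$. Let
\[
\pi_V\colon C_S(V)=V\times R_V\to V
\]
be the projection. For $j\neq i$ we have $\pi_V(D_j)\leq\gen{z_i}$ and $\pi_V(z_j)=1$. Consequently
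\begin{equation}\label{frat}
Z_I\cap\Phi(C_S(B_I))=1 .
\end{equation}

\subsection{Transvections}
Let $X\leq S$ be generated by involutions. Let $\T(X)$ be the set of automorphisms $\vp^{-1}c_{y_i}\vp$ of $X$, where $\vp\colon X\to S$ is a morphism such that $Z(\vp(X))$ contains a four-subgroup of $D_i$. This is a normal subset of $\aut_\f(X)$. Each member has the form $g\mapsto gw^{\lambda(g)}$, where $\lambda\colon X\to\mathbb F_2$ is a nonzero homomorphism. Its \emph{center} $w=\vp^{-1}(z_i)$ lies in $\X\cap Z(X)$ but not in $\Phi(X)$.

\begin{lem}\label{transv}
\begin{enumerate}
\item[(a)] A member of $\T(X)$ is determined by its center. Hence two members commute if and only if the first fixes the center of the second.
\item[(b)] The centers of a commuting subset of $\T(X)$, together with the elements of $\X\cap Z(X)\cap\Phi(X)$, form an independent set of size at most $m$.
\end{enumerate}
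\end{lem}
\begin{proof}
(a) We may assume that $V\leq D_i\cap Z(X)$ is a four-group and that the center is $z_i$. Apply a morphism defined on $X\gen{y_i}$ which takes $z_i$ to $z$, and $X$ to a subgroup $X'$ fully normalized in $C_\f(z)$. Its image lies in $D\times R$, where $R=C_{R_{V_0}}(D)$ for a four-subgroup $V_0\leq D$. The projection to $D$ is injective on the image of $V\gen{y_i}$. So $X'$ projects onto a four-group, and $X'\cap\gen zR$ has index 2 in $X'$.

The automorphisms $\tau\in\aut_\f(X')$ with $[X',\tau]\leq\gen z$ form a normal 2-subgroup of $\aut_{C_\f(z)}(X')$. They are therefore induced by $C_S(z)$. As $R\norm C_S(z)$, they centralize $X'\cap\gen zR$. So only one of them is nontrivial.

(b) We may assume that $X$ is fully normalized and that the commuting subset lies in $\aut_S(X)$. The group $E$ generated by the listed elements is centralized by $X$ and by that subset. Hence $E\leq\Phi(C_S(E))$, and Lemma \ref{ZJ}(b) applies.
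\end{proof}

\begin{prop}\label{wc}
If $B\leq P\leq S$, then $\aut_\f(P)$ permutes the groups $D_i$.
\end{prop}
\begin{proof}
By Lemma \ref{rank}, $X=J(P)$ contains and normalizes each $D_i$. So each $D_i$ is a direct factor of $X$. Let $\vp\in\aut_\f(X)$. By Lemma \ref{transv}(b), $\vp$ permutes the $z_i$. Suppose that $\vp(z_i)=z_j$, and write $X=D_j\times X'$. The normal subgroup $\vp(D_i)$ meets $X'$ trivially, so it lies in $D_j\times Z(X')$.

Let $V'$ be a four-subgroup of $\vp(D_i)$, and let $V$ be its projection to $D_j$. Set $X_1=C_X(V')=V\times X'$. Every involution of $V$ or of $V'$ is the center of a member of $\T(X_1)$. The member with center $v\in V\setminus\gen{z_j}$ moves $z_j$, so it fixes some $v'\in V'\setminus\gen{z_j}$. If $V'\neq V$, then $v$, $v'$ and the $m-1$ elements $z_l$ with $l\neq j$ contradict Lemma \ref{transv}. Thus $\vp(D_i)=D_j$.
\end{proof}

\begin{prop}\label{YB}
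An essential subgroup containing $Y$ contains $B$. Hence every morphism whose domain contains $Y$ belongs to $N_\f(B)$.
\end{prop}
\begin{proof}
The second statement follows from the first, by (F1) and Proposition \ref{wc}. Suppose that $P$ is essential, $Y\leq P$, and $B\nleq P$. Set $P_1=C_P(Z)$ and $P_2=C_P(Y)$.

We first find $x\in N_B(P)\setminus P$ with $[P_2,x]\leq\Phi(P_2)$. Let $C$ be the product of the cyclic maximal subgroups of the $D_i$. If $C\leq P$, any $x\in N_B(P)\setminus P$ will do, since $P_2$ centralizes $B/\Phi(C)$. Otherwise let $k\geq2$ be maximal with $\Omega_k(C)\leq P$, and take $x\in\Omega_{k+1}(C)$. On each cyclic factor of $C$, the group $P_2$ acts by powers congruent to 1 modulo 4. So $[P_2,x]\leq\Phi(\Omega_k(C))$.

Let $M$ be the normal closure of $c_x$ in $\aut_\f(P)$. For $\gamma\in\aut_\f(P)$, the normal abelian subgroup $\gamma(Y)$ acts quadratically on $Y$. A signed permutation of $(\mathbb Z/4)^m$ that moves a coordinate is not quadratic. So $\gamma(Y)$ acts by sign changes, and $\gamma(Z)$ centralizes $Y$. By Lemma \ref{split}(c), $\gamma(Z)$ centralizes $B$. Hence $M$ centralizes $Z$, and also $P/P_1$.

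Let $\gamma\in M$. Since $\gamma(y_i)^2=z_i$, Lemma \ref{split}(b) gives $\gamma(y_i)=y_i^{\pm1}r$, with $r\in C_{R_V}(D_i)$ and $V\leq D_i$. Since $[\gamma(y_i),P_1]\leq\gen{z_i}$, we get $[r,P_1]=1$. Thus $M$ normalizes each $C_{P_1}(y_i)$, and centralizes $P_1/P_2$. Now $c_x$ centralizes the factors of the $M$-invariant chain $P\geq P_1\geq P_2\geq\Phi(P_2)$. So $c_x\in O_2(M)\leq O_2(\aut_\f(P))=\inn(P)$. As $P$ is centric, $x\in P$, a contradiction.
\end{proof}

\begin{lem}\label{natural}
Let $V\leq D_i$ and $V'\leq D_j$ be four-groups. If $\vp\colon P\to S$ is a morphism with $V\leq Z(P)$ and $\vp(V)=V'$, then $\pi_{V'}\vp=\vp\pi_V$ on $P$.
\end{lem}
\begin{proof}
Suppose first that $V=V'$ is fully normalized. The group $F=\foc(C_\f(V))$ is $\sigma_V$-invariant, and $F\cap V=1$ by (F2). So $F\leq R_V$. Thus $\pi_V$ commutes with the morphisms of $C_\f(V)$. It also commutes with $\sigma_V$ and $c_{y_i}$, and hence with $\vp$.

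In general, let $\chi\colon N_S(V)\to S$ take $V$ to a fully normalized conjugate $V^*$. By Proposition \ref{YB}, $V^*$ lies in some $D_l$. The first case, applied to $\chi\sigma_V\chi^{-1}$, gives $\chi(R_V)\leq R_{V^*}$. So the lemma holds for $\chi$, and likewise for a morphism $\chi'$ on $N_S(V')$ taking $V'$ to $V^*$. Finally, apply the first case to $\chi'\vp\chi^{-1}$.
\end{proof}

\subsection{Frames}
A \emph{frame} on $I\subseteq\Lambda$ is a product $A=\prod_{i\in I}V_i$ of four-groups $V_i\leq D_i$. Set $X_A=J(C_S(A))$. By Lemma \ref{rank}, $X_A$ is generated by members of $\A(S)$ and contains $B_{\Lambda\setminus I}$. It lies in $C_J(A)\leq AC_S(B_I)$. For $i\neq j$, say that $V_i$ and $V_j$ are \emph{linked} if $\pi_{V_i}(V_j)\neq1$.

\begin{lem}\label{frame}
Let $A$ be a frame on $I$, and choose $v_i\in V_i\setminus\gen{z_i}$.
\begin{enumerate}
\item[(a)] Being equal or linked is an equivalence relation on the $V_i$. For each class, say $\{V_1,\dots,V_k\}$, identify $V_1\cdots V_k$ with the group of even subsets of $\{0,\dots,2k\}$ by $z_i=\{2i-1,2i\}$ and $v_i=\{0,2i\}$. Let $\mathfrak S_A\leq\aut(A)$ be the product of the resulting groups $\sym(2k+1)$. Then $\aut_\f(X_A)$ normalizes $A$, and $\mathfrak S_A$ is a normal subgroup of its image in $\aut(A)$.
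\item[(b)] $V_i$ and $V_j$ are linked if and only if $v_iv_j\in\X$.
\item[(c)] If $X_A\leq P\leq S$ and $y_i\notin P$ for all $i\in I$, then $J(P)=X_A$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\tau_i=c_{y_i}$ and $\rho_i$ be the members of $\T(X_A)$ with centers $z_i$ and $v_i$. Both centralize $X_A\cap R_{V_i}$. So $V_i$ and $V_j$ are linked exactly when $\rho_i$ moves $v_j$. By Lemma \ref{transv}(a), this relation is symmetric.

Suppose that $V_j$ is linked to $V_i$ and $V_l$, which are distinct and not linked. Then $v_iz_jv_l=\rho_j\rho_i\tau_j\rho_l(v_j)$ is a center. It is fixed by the commuting members $\rho_i$, $\tau_j$, $\rho_l$, and is the product of their centers. This contradicts Lemma \ref{transv}(b). So we have an equivalence relation. The maps $\tau_i$ and $\rho_i$ act on $A$ as the transpositions $(2i-1\ \ 2i)$ and $(0\ \ 2i)$, which generate $\mathfrak S_A$.

Let $\tau\in\T(X_A)$, with associated homomorphism $\lambda$. On each class, $\lambda$ is the parity of the intersection with some even subset. After conjugating $\tau$ by the $\tau_i$ and $\rho_i$, each such subset is a union of pairs $\{2i-1,2i\}$. Then $\tau$ commutes with every $\tau_i$. As $z_l\in\Phi(X_A)$ for $l\notin I$, Lemma \ref{transv}(b) shows that $\tau$ is one of the $\tau_i$. Hence $\T(X_A)$ induces exactly the transpositions in $\mathfrak S_A$, and its centers are the 2-element subsets. These generate $A$, and (a) follows.

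(b) If $V_i$ and $V_j$ are linked, then $v_iv_j$ is a center. Conversely, let $w=v_iv_j\in\X$. Every member of $\A(S)$ contains a four-subgroup of the direct factor $D$ of $J$. Since $w\notin\Phi(X_A)$, the members lying in $\psi_w(X_A)$ all contain the same one, which is then central in $\psi_w(X_A)$. So $w$ is a center, and (a) applies.

(c) A member of $\A(P)$ lies in $\A(S)$, so it contains a four-subgroup of each $D_i$. For $i\in I$ this is $V_i$, because $y_i\notin P$.
\end{proof}

\section{The essential subgroups}

Let $s$ be an involution interchanging $D_i$ and $D_j$, in some group containing $B$. For a reflection $v\in D_i$, set
\[
Q_s=\gen{z_is,\ y_i\cdot{}^sy_i^{-1}},\qquad
Q_{s,v}=Q_s\cdot{}^vQ_s=\gen{s,\ z_i,\ y_iy_j,\ v\cdot{}^sv}.
\]
A calculation in $D_i\wr\gen s$ shows that $Q_s$ and ${}^vQ_s$ are commuting quaternion groups of order 8, with center $\gen{z_iz_j}$. The element $y_i$ induces an outer automorphism on each of them. Thus $Q_{s,v}\cong2^{1+4}_+$. If $|D_i|=8$, then $Q_{s,v}$ is the normal closure of $Q_s$ in $D_iD_j\gen s$.

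\begin{prop}\label{ess}
Let $P$ be essential with $B\nleq P$, and let $I$ be an orbit of $P$ on $\Lambda$ with $Y_I\nleq P$. Then $C_S(B_I)\leq P$. Moreover, $\aut_\f(P)$ is generated by $H_P$ and automorphisms $\alpha$ of order 3, each of which satisfies one of the following.
\begin{enumerate}
\item[(1)] $Y_I\cap P=Z_I$, and $[P,\alpha]$ is a frame on $I$ whose factors are $\alpha$-invariant and pairwise unlinked.
\item[(2)] $I$ is partitioned into pairs. For each pair $\{i,j\}$ there are an involution $s\in P$ interchanging $D_i$ and $D_j$, with $[\hat B,s]\leq D_iD_j$, and a reflection $v\in D_i$, such that $\alpha$ restricts to an automorphism of order 3 of $Q_{s,v}\leq P$. The group $[P,\alpha]$ is either the product of the $Q_s$ or the product of the $Q_{s,v}$, and $P$ permutes its factors.
\end{enumerate}
\end{prop}

Such an orbit $I$ exists by Proposition \ref{YB}.

\begin{proof}
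Choose $x\in N_{Y_I}(P)\setminus P$ with $x^2\in P$, and set $\xi=c_x$. Let $\gamma\in\aut_\f(P)\setminus H_P$. By strong embedding, $\xi\cdot\gamma\xi\gamma^{-1}$ has odd order modulo $\inn(P)$. Let $\alpha$ be an element of odd order in its coset. Then $\alpha\notin H_P$, $\gamma\in\gen{H_P,\alpha}$, and $\xi$ inverts $\alpha$ modulo $\inn(P)$. We show that $\alpha$ has the stated form. Set
\[
Y_1=Y_I\cap P,\qquad U=\alpha(Y_1),\qquad Y_0=Y_1\cap U,\qquad Q=Y_1U,
\]
and use bars for images modulo $Y_0$. All four groups are normal in $P$, and $\bar Q=\bar Y_1\times\bar U$.

\smallskip\noindent\textbf{Step 1: commutators with $U$.}
The map $\xi$ centralizes $Y_1$ and $P/Y_1$, while $\xi'=\alpha\xi\alpha^{-1}$ centralizes $U$ and $P/U$. Since $\xi'\xi\in\alpha^2\inn(P)$, it follows that $\alpha$ centralizes $Y_0$ and $P/Q$. On $\bar Q$, both $\xi$ and $\xi'$ commute with $\inn(P)$. So $\alpha$ also centralizes
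\[
\bar Y_1/[\bar U,\xi]\ \times\ \bar U/[\bar Y_1,\xi'].
\]
As $\alpha$ maps the first factor onto the second, both are trivial. Thus $u\mapsto[x,u]$ induces a $P$-isomorphism $\bar U\to\bar Y_1$. Since $x^2\in Y_1$, the group $\bar Q$ is elementary abelian. The group $\gen{\xi,\xi'}$ acts on $C_{\bar Q}(\alpha)$ as a 2-group, with no nontrivial fixed point. Hence $C_Q(\alpha)=Y_0$.

We claim that
\begin{equation}\label{iso}
u\mapsto[x',u]\ \text{ induces an isomorphism }\bar U\to\bar Y_1\ \text{ for every }x'\in N_{Y_I}(P)\setminus P .
\end{equation}
Suppose first that $x'^2\in P$. The image of $\gen{\alpha,\aut_{Y_I}(P)}$ in $\out_\f(P)$ has a strongly embedded subgroup, so its involutions are conjugate. Therefore $x'$ and $x$ have equally many fixed points on $C_{\bar Q}(P)$. So the $P$-homomorphism in \eqref{iso} is injective on $C_{\bar U}(P)$, and hence bijective. For arbitrary $x'$, the square $x'^2$ centralizes $\bar Q$. By the case just proved, $x'^2\in P$.

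Every $P$-invariant subgroup of $Y_I$ not contained in $P$ contains such an $x'$. Hence
\begin{equation}\label{Y1}
Y_1=\{y\in Y_I\mid[y,U]\leq Y_0\}\qquad\text{and}\qquad C_U(Y_I)=Y_0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: the orbits of $U$.}
Let $O$ run over the orbits of $U$ on $I$. These are permuted transitively by $P$; let $P_O$ be the stabilizer. The image $G_O$ of $U$ in $\aut(Y_O)$ is an elementary abelian transitive group of signed permutations. After inverting some $y_i$, we have $G_O=E_O$ or $G_O=E_O\times\gen{-1}$, where $E_O$ permutes the $y_i$ with $i\in O$ regularly. Accordingly, $F_O=C_{Y_O}(U)$ is generated by $\prod_{i\in O}y_i$ or by $z_O$.

Every homomorphism $G_O\to\gen{z_O}$ has the form $[y,-]$ for some $y\in Y_O$, unique modulo $F_O$. Indeed, the homomorphisms are generated by those coming from $\prod_{i\in O}y_i$ and from the $z_{O'}$, where $O'$ is an orbit of a maximal subgroup of $E_O$.

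Set $F=\prod_OF_O$. By \eqref{Y1}, $Y_0\leq F\leq Y_1\cap Z(Q)$. We have $Z(Q)=Y_0\times[Z(Q),\alpha]$, and both factors are normal in $P=QC_P(\alpha)$. So $Y_0$ has a $P$-invariant complement in $F$. But $\gen{z_I}$ is the only minimal $P$-invariant subgroup of $F$. This leaves three cases:
\[
\text{(i) }Y_0=1;\qquad\text{(ii) }Y_0=F\text{ and }-1\in G_O;\qquad\text{(iii) }Y_0=F\text{ and }-1\notin G_O .
\]

\smallskip\noindent\textbf{Step 3: case (i).}
Here $Y_1=F$ is elementary abelian, so $-1\in G_O$. Also $C_U(P)$ has order 2. A nontrivial $P_O$-invariant homomorphism $G_O\to\gen{z_O}$ determines, together with its $P$-conjugates, an element $x'$ as in \eqref{iso}. It is therefore nontrivial on $C_U(P)$. So there is only one such homomorphism, namely the $O$-component $\lambda$ of $[x,-]$.

The element $u_O\in U$ with $[x,u_O]=z_O$ is fixed by $P_O$. Its image generates a $P_O$-invariant complement to $\ker\lambda$ in $G_O$. The uniqueness of $\lambda$ now forces $\ker\lambda=1$. Thus $|O|=1$ and $Y_1=Z_I$. For $O=\{i\}$, the involution $u_O$ inverts $y_i$ and centralizes the other $y_j$ with $j\in I$.

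Finally, $\alpha^3$ centralizes the four-group $C_Q(P)$. Hence $[Q,\alpha^3]=1$, and $\alpha^3=1$.

\smallskip\noindent\textbf{Step 4: cases (ii) and (iii).}
By \eqref{Y1}, $Y_1=\prod_O(Y_1\cap Y_O)$ and $\bar Y_1\cong\prod_O\Hom(G_O,\gen{z_O})$. Comparing orders gives $\bar U=\prod_OG_O$. Also $|O|\geq2$, because $Y_1\neq Y_I$.

We show that $|O|=2$. In case (ii), $-1\in G_O$ centralizes $Z_I$, so $Z_I\leq P$ by \eqref{iso}. Then $[Z_O,U]\leq\gen{z_O}$, and $|O|=2$. In case (iii), choose a $P_O$-invariant maximal subgroup $E'<G_O$. The product of the $y_i$ over one $E'$-orbit is not in $Y_1$. So the product of the $P$-conjugates of $C_{Y_O}(E')$ contains some $x'$ as in \eqref{iso}. Since $E'$ centralizes $x'$, we get $E'=1$ and $|O|=2$.

Write $O=\{i,j\}$, so that $Y_1\cap Y_O=\gen{y_iy_j,z_i}$. Set $Q_O=\{g\in Q\mid[g,Q]\leq\gen{z_O}\}$. Then $\bar Q_O=\overline{Y_1\cap Y_O}\times G_O$, and $\alpha$ normalizes $Q_O$. It follows that $Q_O^*=[Q_O,\alpha]$ is extraspecial with center $\gen{z_O}$, and that $Q_O=Q_O^*Y_0$. Its order is 32 in case (ii) and 8 in case (iii). The groups $Q_O^*$ commute, their product is $[P,\alpha]$, and $P$ permutes them.

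As $\xi\alpha\xi^{-1}$ is $\inn(P)$-conjugate to $\alpha^{-1}$, the element $x$ normalizes each $Q_O^*$. Taking commutators with $x$, we find $Y_1\cap Y_O\leq Q_O^*$ in case (ii), and $y_iy_j^{-1}\in Q_O^*$ in case (iii).

In case (ii), $\alpha(Y_1\cap Y_O)\leq U\cap Q^*_O$ maps onto $G_O$. Choose $u_O$ in it which acts as $-1$. Write the reflections of $D_i$ as $v\rho^a$. Then $u_O$ acts on them by $a\mapsto b+ka$, with $b$ even and $k\equiv-1\pmod4$. This map has a fixed point, so $u_O$ centralizes a four-group $V\leq D_i$. Hence $u_O^2\in R_V\cap\gen{z_O}=1$. Now $\gen{z_i,z_j,u_O}$ is elementary abelian of order 8, so $Q_O^*\cong2^{1+4}_+$. In case (iii), $Q_O^*$ is quaternion. In both cases $\alpha^3=1$.

In both cases $\alpha(y_iy_j^{-1})$ has square $z_O$ and interchanges $i$ and $j$. So $s=z_i\alpha(y_iy_j^{-1})$ is an involution in $P$ interchanging $D_i$ and $D_j$. By Lemma \ref{split}(c), it centralizes $B_{I\setminus O}$. In case (iii), $Q_O^*=Q_s$.

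\smallskip\noindent\textbf{Step 5: $N_S(P)/P$ has only one involution.}
We have shown that $\alpha$ has order 3 for every choice of $\gamma$. The involutions of a strongly embedded subgroup are conjugate in it. So an involution in $H_P/\inn(P)$ and an involution outside it always have product of order 3.

Suppose that $a,b$ are distinct commuting involutions inside, and let $c$ be an involution outside. Then $\gen{a,b,c}$ is a quotient of the Coxeter group $\sym(4)$, so $(abc)^4=1$. But $ab\cdot c$ has order 3. This contradiction proves the assertion. It follows that
\begin{equation}\label{meet}
xM\cap P\neq\emptyset\quad\text{for every $P$-invariant subgroup $M\leq S$ with $M\nleq P$.}
\end{equation}

\smallskip\noindent\textbf{Step 6: conclusion.}
Set $C=C_S(B_I)$. In cases (i) and (ii), Lemma \ref{split}(c) shows that $u_O$ acts as a reflection on $D_i$ for $i\in O$, and centralizes $B_{I\setminus O}$. The groups $V_i=C_{D_i}(u_O)$ form a $P$-invariant frame $A$ on $I$. Write $u_O=a_0c_0$, with $a_0\in A$ and $c_0\in C$.

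Suppose that $AC\nleq P$. By \eqref{meet} there is $h=xac\in P$, with $a\in A$ and $c\in C$. Then $[h,u_O]=[x,u_O][c,c_0]$ lies in $C_U(Y_I)=Y_0$. So $[c,c_0]\in Y_I\cap C=Z_I$, and $[c,c_0]=1$ by \eqref{frat}. This contradicts \eqref{iso}. Hence $AC\leq P$.

In case (i), Lemma \ref{frame} now shows that $J(P)=X_A$ and that $\alpha$ normalizes $A$. Thus $Q=A$. Both $\xi$ and $\xi'$ act on $A$ as elements of $\mathfrak S_A$, and hence so does $\alpha$. An element of order 3 in $\sym(2k+1)$ fixes a nonempty even subset unless $k=1$. Since $C_A(\alpha)=1$, we obtain (1).

In case (ii), a reflection $v\in V_i$ lies in $P_O$ and so normalizes $Q_O^*$. Thus $[v,s]\in Q_O^*$, and $Q_O^*=Q_{s,v}$.

In case (iii), suppose that $h=xc\in P$ with $c\in C$, and set $u=\alpha(z_i)$. Again $[h,u]=[c,u][x,u]\in Y_0$, so $[c,u]\in Z_I$. The involution $u$ inverts $[c,u]$, and so centralizes it. Hence the $O$-component of $[c,u]$ lies in $\gen{z_O}$. As $[x,u]\in Y_O$, we get $[x,u]\in F_O$, contrary to \eqref{iso}. So $C\leq P$ by \eqref{meet}.

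Also $C_S([P,\alpha])\leq P$. Otherwise, by \eqref{meet}, $x$ would act on $\bar Q$ as an element of $P$, and so would commute with $\alpha$ there. By coprime action, $\alpha$ centralizes $C_S([P,\alpha])$. This group contains ${}^vQ_s$ for every reflection $v\in D_i$, so $\alpha$ normalizes $Q_{s,v}$.

Finally, in cases (ii) and (iii), $C$ normalizes $Q_O^*$. So $[C,s]\leq C\cap Q_O^*\leq Z_O$. Since $\hat B\leq B_IC$, we get $[\hat B,s]\leq D_iD_j$. This proves (2).
\end{proof}

By (F1), Proposition \ref{wc}, and downward induction on the order of the domain, we obtain:

\begin{cor}\label{gen}
The system $\f$ is generated by $N_\f(B)$ and the automorphisms $\alpha$ of Proposition \ref{ess}.
\end{cor}

\section{Identifying the component}

\subsection{Preliminary reductions}

\begin{lem}\label{inherit}
Let $D$ be fundamental in $\f$, with center $\gen z$. Let $\e$ be a saturated invariant subsystem over a subgroup $T$ containing $z$. Then $D$ is fundamental in $\e$.
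\end{lem}
\begin{proof}
All involutions of $D$ are conjugate to $z$, so $D\leq T$. For each conjugate $w$ of $z$, a morphism $C_S(w)\to C_S(z)$ maps $C_T(w)$ into $C_T(z)$. So $z$ is fully $\e$-centralized. The normal subgroup $\aut_\e(C_T(V))$ of $\aut_\f(C_T(V))$ contains $c_y$, which inverts $\sigma_V$. It therefore contains the restriction of $\sigma_V$.
\end{proof}

\begin{lem}\label{constr}
If no proper normal subsystem of $\f$ contains $B$, then $\hat B\norm N_\f(B)$.
\end{lem}
\begin{proof}
Let $\mathcal R=O^2(C_\f(B))$, a normal subsystem of $N_\f(B)$ over some $R\leq\foc(C_\f(B))$. By Lemma \ref{natural}, every $\pi_V$ is trivial on $R$. So $R\cap B=1$.

Let $\alpha\in\aut_\f(P)$ be as in Proposition \ref{ess}. Then $R\leq P$, and we claim that $\alpha$ centralizes $R$. In case (1), $[R,\alpha]$ lies in the frame $\prod V_i$. It is killed by each $\pi_{V_i}$, by Lemma \ref{natural}, and so is trivial. In case (2), $[R,s]\leq R\cap B=1$ for each $s$. So $R\leq C_P([P,\alpha])$, which $\alpha$ centralizes.

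By Corollary \ref{gen}, $\mathcal R$ is invariant in $\f$, so $\mathcal R_0=O^{2'}(\mathcal R)\norm\f$. Since $B\leq C_S(\mathcal R_0)$, (F5) gives $C_S(\mathcal R_0)=S$. Thus $R$ is abelian and strongly closed, and so $R\norm\f$. By (F5) again, $C_\f(R)=\f$. Coprime action now shows that $C_\f(B)$ has no nontrivial automorphism of odd order. It is therefore the fusion system of $C_S(B)$. As it is normal in $N_\f(B)$, the lemma follows.
\end{proof}

In the next two subsections we assume that $\hat B\norm N_\f(B)$. By (F3), $N_\f(B)=\f_S(N)$ for a finite group $N$ with $C_N(\hat B)\leq\hat B\norm N$. The group $N$ permutes the $D_i$. We say that an automorphism of a 2-subgroup of $N$ \emph{lies in $\f$} if it does so after conjugation into $S$.

\subsection{Swaps}

\begin{defn}
A \emph{swap} on $\{i,j\}$ is an involution $s\in N$ which interchanges $D_i$ and $D_j$, such that $[\hat B,s]\leq D_iD_j$ and some $Q_{s,v}$ has an automorphism of order 3 lying in $\f$.

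The \emph{cells} are the following subgroups:
\begin{itemize}
\item the four-subgroups of the $D_i$, with support $\{i\}$;
\item the groups $Q_{s,v}$, where $s$ is a swap on $\{i,j\}$, with support $\{i,j\}$;
\item the groups $Q_s$ for such $s$, when $|D_i|\geq16$, with support $\{i,j\}$.
\end{itemize}
\end{defn}

The group $N$ permutes the swaps and the cells. A swap $s$ on $\{i,j\}$ centralizes every other $D_l$. After conjugating by $v$ if necessary, we see that $Q_s$ has an automorphism of order 3 lying in $\f$. So $z_is$ is fused to $y_i\cdot{}^sy_i^{-1}$.

For a cell $Q$ of the first two kinds, set $x_Q=y_i$. For the third kind, set $x_Q=\rho\cdot{}^s\rho^{-1}$, where $\rho\in D_i$ has order 8. In each case $Q$ has index 2 in $Q\gen{x_Q}$, and this overgroup depends only on $Q$. Moreover $x_Q$ inverts, modulo $\inn(Q)$, every automorphism of $Q$ of order 3.

\begin{lem}\label{extend}
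Let $Q_1,\dots,Q_r$ be commuting cells with disjoint supports, and let $Q$ be their product. Suppose that $Q\leq P\leq S$ and that $P$ permutes the $Q_l$. Let $\beta\in\aut_\f(Q)$ restrict to an automorphism of order 3 of each $Q_l$, and centralize $\out_P(Q)$. Then $\beta$ extends to $\tilde\beta\in\aut_\f(P)$ of order 3 with $[P,\tilde\beta]\leq Q$.
\end{lem}
\begin{proof}
Since $Y\leq N_S(Q)$, Proposition \ref{YB} lets us conjugate in $N$ and assume that $Q$ is fully normalized. We may then replace $P$ by $PC_S(Q)$. Now $\beta$ extends to an element of $\aut_\f(P)$.

Let $K$ be the group of elements of $\aut_\f(P)$ which normalize $Q$ and centralize $P/Q$. Set $x=\prod_lx_{Q_l}$. As $P$ permutes the commuting cosets $x_{Q_l}Q$, we have $c_x\in K$. The image of $K$ in $\aut(Q)$ is normalized by $\beta$, and contains $c_x$ and $\inn(Q)$. So it contains $\beta$. The kernel of $K\to\aut(Q)$ is a 2-group, so $\beta$ has a lift of order 3.
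\end{proof}

Let $\Sigma\norm N$ be generated by $B$ and all swaps. Call its orbits on $\Lambda$ \emph{classes}.

\begin{prop}\label{wreath}
Any two swaps on $\{i,j\}$ are conjugate under $D_i$. The group $\Sigma$ is the direct product, over the classes $K$, of groups $D_i\wr\sym(K)$ with $i\in K$. The swaps are the conjugates of the transpositions.
\end{prop}
\begin{proof}
Let $s,s'$ be swaps on $\{i,j\}$. The elements $n\in N$ with $[\hat B,n]\leq D_iD_j$ form a 2-group, since $\aut(D_i)$ is a 2-group and $C_N(\hat B)\leq\hat B$. So we may assume that $s,s'\in S$. Fix a four-group $V\leq D_i$. Since $ss'\in D_i\rtimes R_V$, we can conjugate $s'$ under $D_i$ so that $c=ss'$ centralizes $V\gen{y_i}$. It suffices to show that $c\in\gen{z_iz_j}$.

Suppose not, and let $c_1$ be the involution in $\gen c$. Then $c_1\neq z_iz_j$, because $z_iz_j$ is not a square in $C_S(V)$. The element $c_1$ commutes with $s$, and it centralizes $B$ by Lemma \ref{split}(c). Also $sc_1$ is equal to $s'$ or conjugate to $s$, so it is a swap. Thus $z_isc_1$ is fused to $a=y_i\cdot{}^sy_i^{-1}$. By Lemma \ref{extend} with $P=Q_{s,v}\times\gen{c_1}$, it is also fused to $ac_1$.

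Both $a$ and $ac_1$ centralize $Y$. Map their centralizers into that of a fully centralized conjugate. By Proposition \ref{YB}, $a$ and $ac_1$ are then conjugate in $N$. They have the same square, so $ac_1\in\gen{y_i,y_j}$. Hence $c_1\in\gen{z_i,z_j}$. As $c_1$ commutes with $s$, it equals $z_iz_j$, a contradiction.

Swaps act on $\Lambda$ as transpositions, so every pair within a class has a swap. For a class $\{1,\dots,k\}$, choose swaps $s_a$ on $\{a,a+1\}$. Swaps on disjoint pairs $O$ and $O'$ have commutator in $B_O\cap B_{O'}=1$. The swaps $s_1s_2s_1$ and $s_2s_1s_2$ on $\{1,3\}$ act in the same way on $B$. So $(s_1s_2)^3\in\gen{z_1,z_3}$. This element is inverted by $s_1$ and $s_2$, and is therefore trivial. The same holds for all $s_a,s_{a+1}$. Thus the $s_a$ satisfy the Coxeter relations of $\sym(k)$, and the result follows.
\end{proof}

\begin{prop}\label{types}
Linked four-groups are interchanged by a swap. If $s$ is a swap on $\{i,j\}$, then one of the following holds.
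\begin{enumerate}
\item[(O)] Every four-subgroup $V\leq D_i$ is linked to ${}^sV$. All automorphisms of order 3 of the cells with support $\{i,j\}$ lie in $\f$.
\item[(A)] $|D_i|=8$, and exactly one four-subgroup $V\leq D_i$ is linked to ${}^sV$. An automorphism of order 3 of $Q_{s,v}$ lies in $\f$ if and only if it normalizes $Q_{s,v}\cap(V\times{}^sV)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V_i$ and $V_j$ be linked, and set $A=V_iV_j$. Conjugating in $N$, we may assume that $A$ is fully normalized. The group $\mathfrak S_A=\sym(5)$ is self-normalizing in $\aut(A)$, so it equals $\aut_\f(A)$ by Lemma \ref{frame}(a). Let $P$ be the preimage in $N_S(A)$ of the four-group $\aut_S(A)\cap\alter(5)$.

By Lemma \ref{frame}(c), $J(P)=X_A$, so $\aut_\f(P)$ normalizes $A$. Hence $P$ is centric and fully normalized, and $|N_S(P):P|=2$. By the extension axiom, $\out_\f(P)$ maps onto $\sym(3)$. So $P$ is essential. It contains $y_iy_j$ but not $y_i$. Thus Proposition \ref{ess}(2) holds with $I=\{i,j\}$. It gives a swap $s'$ normalizing $A$, and an automorphism of order 3 in $\f$ of some $Q_{s',v}$ which normalizes $Q_{s',v}\cap A$. This proves the first statement.

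Now let $s$ be any swap on $\{i,j\}$. Suppose that $|D_i|\geq16$. By Lemma \ref{extend}, each automorphism of order 3 of $Q_s$ extends in $\f$ to any $Q_{s,v}$, acting trivially on ${}^vQ_s$. Conjugating by $v$, we see that all automorphisms of order 3 of $Q_{s,v}$ lie in $\f$. In particular $v\cdot{}^sv$ is fused to $z_i$. By Lemma \ref{frame}(b), (O) holds.

Suppose that $|D_i|=8$. Then $Q=Q_{s,v}$ depends only on $\{i,j\}$. The Sylow 3-subgroup $\Theta$ of $\out(Q)\cong\sym(3)\wr\sym(2)$ has four subgroups of order 3. Two centralize a quaternion factor, and $v$ interchanges these. The other two are the stabilizers in $\Theta$ of the groups $Q\cap(V\times{}^sV)$, for the two four-subgroups $V\leq D_i$.

If such a stabilizer lies in $\f$, then it fuses $z_i$ to a product of reflections in $V$ and ${}^sV$. So $V$ and ${}^sV$ are linked. The converse was shown above. Since $\Theta\cap\out_\f(Q)$ is nontrivial and $v$-invariant, (O) or (A) holds.
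\end{proof}

The \emph{invariants} of a class $K$ are its size, the order of $D_i$ for $i\in K$, and, if $|K|\geq2$, the type (O) or (A).

\subsection{An invariant subsystem}

\begin{defn}
An automorphism $\alpha$ of order 3 of a subgroup $P\leq S$, not assumed to lie in $\f$, is \emph{elementary} if there are cells $Q_1,\dots,Q_r\leq P$ with disjoint supports, permuted by $P$, such that
\begin{enumerate}
\item[(a)] $[P,\alpha]\leq Q_1\cdots Q_r$, and $\alpha$ restricts to an element of order 3 of each $\aut_\f(Q_l)$;
\item[(b)] either all the $Q_l$ are nonabelian, or they are pairwise unlinked four-groups and $\alpha$ commutes with $\pi_{Q_l}$ on $C_P(Q_l)$ for each $l$.
\end{enumerate}
Set $T=S\cap\Sigma$. Let $\e$ be the fusion system over $T$ generated by $\f_T(\Sigma)$ and the elementary automorphisms of subgroups of $T$.
\end{defn}

The automorphisms in Proposition \ref{ess} are elementary. In case (1) this follows from Lemma \ref{natural}. In case (2) with $|D_i|=8$, we take the $Q_{s,v}$ as the cells.

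\begin{prop}\label{invariant}
The system $\e$ is an invariant subsystem of $\f$. Its isomorphism type depends only on the list of invariants of the classes.
\end{prop}
\begin{proof}
We first show that an elementary automorphism $\alpha$ of $P$ lies in $\f$. Set $Q=Q_1\cdots Q_r$. Each $\alpha|_{Q_l}$ extends in $\f$ to $Q$, acting trivially on the other factors. For nonabelian cells use Lemma \ref{extend}, and for four-groups use $\sigma_{Q_l}^{\pm1}$. So $\alpha|_Q\in\aut_\f(Q)$. Let $\tilde\beta\in\aut_\f(P)$ be its extension from Lemma \ref{extend}.

The automorphism $\delta=\alpha^{-1}\tilde\beta$ centralizes $Q$ and $P/Q$, so it is given by a 1-cocycle $P/Q\to Z(Q)$. If the cells are nonabelian, then $\alpha$ centralizes $P/Q$ and $Z(Q)$, and so commutes with $\delta$. Then $\delta^3=1$, and $\delta=1$.

Suppose that the cells are four-groups. Then $N_P(Q_l)=C_P(Q_l)$, because this group commutes with $\alpha$ on $Q_l$. The $P/Q$-module $Q$ is a sum of modules induced from the $Q_l$. By Lemma \ref{natural} and (b), $\pi_{Q_l}\delta=\pi_{Q_l}$ on $C_P(Q_l)$. So the $Q_l$-component of the cocycle vanishes on $C_P(Q_l)$. By Shapiro's lemma it is a coboundary, and $\delta\in\inn(P)$. In both cases $\alpha\in\aut_\f(P)$. Thus $\e\leq\f$.

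By Corollary \ref{gen}, $\f$ is generated by $\f_S(N)$ and the elementary automorphisms. If $\alpha$ is elementary on $P$, then $[P,\alpha]\leq T$ and $\alpha|_{P\cap T}$ is elementary. Also $N=\Sigma N_N(T)$, and $N_N(T)$ preserves $\e$. Hence $T$ is strongly closed and $\e$ is invariant.

By Propositions \ref{wreath} and \ref{types}, the invariants determine $\Sigma$ together with its swaps and cells, the linked pairs, and the automorphisms of order 3 of cells that lie in $\f$. It remains to see that they determine $\pi_V$ on $C_T(V)$, for each four-group $V\leq D_i$.

By Lemma \ref{natural}, we may assume that $C_T(V)$ is Sylow in $C_\Sigma(V)$. By the same lemma and the focal subgroup theorem, $\pi_V$ extends from $C_T(V)$ to $C_\Sigma(V)$. This group is generated by $V$, the $D_j$ with $j\neq i$, and the swaps not involving $i$. The values on $D_j$ are determined by the linked pairs. Let $s\in T$ be a swap on $\{j,l\}$, with $i\neq j,l$. By Lemma \ref{extend}, a morphism centralizing $V$ takes $z_js$ to $[y_j,s]$. Hence $\pi_V(s)=1$.
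\end{proof}

\subsection{The alternating and orthogonal groups}

\begin{lem}\label{models}
For any possible invariants of a class, there is $G\in\mathfrak R$ whose 2-fusion system satisfies Hypotheses \ref{hyp}, with $\hat B=B=J$ and $T=S$, and has a single class, with those invariants.
\end{lem}
\begin{proof}
Let the class have size $k$ and dihedral group $D$.

For type (A), let $G=\alter(4k+2)$ and $G^*=\sym(4k+2)$. Let $M=D\wr\sym(k)\leq\sym(4k)$, and let $F$ be generated by the transposition of the last two letters.

Otherwise choose $q\equiv1\pmod4$ with $2(q-1)_2=|D|$. Let $G=\Omega^-_{2k+2}(q)$ and $G^*=O^-_{2k+2}(q)$. The natural module is an orthogonal sum of $k$ hyperbolic planes and an anisotropic plane. Let $M=D\wr\sym(k)$ act on the hyperbolic planes, with $D$ Sylow in $O_2^+(q)$. The anisotropic plane has an orthogonal basis with one square norm and one nonsquare norm. Let $F$ be generated by the two corresponding orthogonal reflections.

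In both cases $F$ is a complement to $G$ in $G^*$ and centralizes $M$. So $M_0=G\cap MF$ is isomorphic to $D\wr\sym(k)$. Let $D_1,\dots,D_k$ be its base factors, with central involutions $z_i$. The order formulas show that $M_0$ has odd index in $G$, and that $C_{M_0}(z_1)$ has odd index in $C_G(z_1)$. Choose a Sylow 2-subgroup $S$ of $M_0$ with $C_S(z_1)$ Sylow in $C_{M_0}(z_1)$. Then $D_1$ satisfies Definition \ref{fund}(i).

A four-subgroup $V\leq D_i$ is either regular on four letters, or has the form $\gen{r_1r_3,r_2r_3}$. Here $r_1,r_2\in M$ and $r_3\in F$ are commuting conjugate transpositions or orthogonal reflections. In the first case take a 3-cycle on the four letters. In the second take an element of order 3 which permutes the $r_a$ and is trivial away from their supports. This element acts nontrivially on $V$ and centralizes $C_G(V)/V$. So $D_1$ is fundamental.

By Lemma \ref{rank}, $J=D_1\cdots D_k$, and the conjugates of $z_1$ in $Z(J)$ are the $z_i$. Thus $\hat B=B=J$. The product of two distinct commuting conjugate transpositions or orthogonal reflections is conjugate to $z_1$. By Lemma \ref{frame}(b), four-groups of the second form in different $D_i$ are therefore linked if they have the same $r_3$. Cycle types show that a regular four-group is linked to no four-group. So there is one class, and it has the required invariants. By Proposition \ref{wreath}, $|T|=|S|$.
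\end{proof}

\begin{proof}[Proof of Theorem \ref{recog}]
Let $D$ be fundamental, with center $\gen z$. By Lemma \ref{inherit}, we may replace $\f$ by a minimal subnormal subsystem containing $z$. Take $\X=z^\f$. By Lemma \ref{constr}, $\hat B\norm N_\f(B)$. So the invariant subsystem $\e$ is defined.

For each class choose a group as in Lemma \ref{models}, and let $\f'$ be the 2-fusion system of their direct product. It satisfies Hypotheses \ref{hyp}, with one class of involutions from each factor. It has $\hat B'=B'$, $T'=S'$, and the same list of invariants as $\f$.

The group $N'$ preserves each class, and the kernel of its action on $\Lambda'$ is a 2-group. Hence $N'=\Sigma'$. By Corollary \ref{gen}, $\e'=\f'$. Proposition \ref{invariant} now gives $\e\cong\f'$. In particular, $\e$ is saturated.

By (F4), $O^{2'}(\e)\norm\f$, so $\e=\f$ by minimality. The direct factors of $\f'$ are normal, so there is only one. Thus $\f$ is the 2-fusion system of a group in $\mathfrak R$.
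\end{proof}

\section{Rigid automorphisms of saturated fusion systems}

We now combine Theorems \ref{central} and \ref{recog}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\ker(\mu_\cl)$, and let $\tilde\f$ be as in Lemma \ref{adjoin}. Each $e\in E$ is central in $\tilde S$, so its orbit under $\aut_{\tilde\f}(J(\tilde S))$ has odd length. The orbit lies in $eS$, and hence so does its product. Thus $Z_J(\tilde\f)$ maps onto $\tilde S/S\cong E$. Since $Z(\tilde\f)[\tilde S,\tilde S]\leq S$, Theorem \ref{central} gives $\rk(E)\leq c(\tilde\f)$.

The center of a fundamental subgroup of $\tilde\f$ lies in $[\tilde S,\tilde S]\leq S$. So $c(\tilde\f)\leq c(\f)$ by Lemma \ref{inherit}.

Let $D$ be fundamental in $\f$, with center $\gen z$. By Theorem \ref{recog} and its proof, $D$ lies in an $\mathfrak R$-component over some $T$, and $J(T)$ is a direct product of copies of $D$ whose central involutions are conjugate to $z$. By the Krull--Schmidt theorem, an isomorphism between two such products matches the commutator subgroups of their factors. So fundamental subgroups in conjugate components have conjugate centers. Hence $c(\f)$ is at most the number of conjugacy classes of $\mathfrak R$-components.
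\end{proof}

\begin{proof}[Proof of Corollary \ref{qs}]
The groups listed in the corollary have the same 2-fusion systems as the groups in $\mathfrak R$. Indeed, $\Omega^-_{2n}(q)=\mathrm P\Omega^-_{2n}(q)$ for $q\equiv1\pmod4$, and $\Omega_4^-(q)\cong\PSL_2(q^2)$. The 2-fusion system of $\PSL_2(q)$, for $q\equiv\pm1\pmod8$, depends only on the order of its Sylow 2-subgroups. Finally, $\alter(4k+3)$ and $\alter(4k+2)$ have the same 2-fusion system.

A quasisimple system is its own only component. So Theorem \ref{main} shows that $\ker(\mu_\cl)$ has order at most 2, and is trivial unless $\f$ is on the list. Conversely, each listed system has a noninner rigid automorphism by \cite[Corollary 1.2]{Vil25}.
\end{proof}

\begin{thebibliography}{BMO19}

\bibitem[AOV12]{AOV12} K.~K.~S. Andersen, B. Oliver, and J. Ventura, \emph{Reduced, tame and exotic fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 87--152.

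\bibitem[Asc81]{Asc81} M. Aschbacher, \emph{A factorization theorem for 2-constrained groups}, Proc. London Math. Soc. (3) \textbf{43} (1981), 450--477.

\bibitem[Asc11]{Asc11} M. Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no. 986.

\bibitem[Asc21]{Asc21} M. Aschbacher, \emph{Quaternion fusion packets}, Contemp. Math. 765, Amer. Math. Soc., 2021.

\bibitem[AKO11]{AKO11} M. Aschbacher, R. Kessar, and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem[BLO03]{BLO03} C. Broto, R. Levi, and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[BMO19]{BMO19} C. Broto, J.~M. M{\o}ller, and B. Oliver, \emph{Automorphisms of fusion systems of finite simple groups of Lie type}, Mem. Amer. Math. Soc. \textbf{262} (2019), no. 1267.

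\bibitem[Che13]{Che13} A. Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[Cra11]{Cra11} D.~A. Craven, \emph{Normal subsystems of fusion systems}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 137--158.

\bibitem[Gla68]{Gla68} G. Glauberman, \emph{Weakly closed elements of Sylow subgroups}, Math. Z. \textbf{107} (1968), 1--20.

\bibitem[GL16]{GL16} G. Glauberman and J. Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. \textbf{206} (2016), 441--484.

\bibitem[GL21]{GL21} G. Glauberman and J. Lynd, \emph{Rigid automorphisms of linking systems}, Forum Math. Sigma \textbf{9} (2021), e23.

\bibitem[KS04]{KS04} H. Kurzweil and B. Stellmacher, \emph{The theory of finite groups}, Springer, 2004.

\bibitem[Lyn15]{Lyn15} J. Lynd, \emph{A characterization of the 2-fusion system of $L_4(q)$}, J. Algebra \textbf{428} (2015), 315--356.

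\bibitem[McL69]{McL69} J. McLaughlin, \emph{Some subgroups of $SL_n(\mathbb F_2)$}, Illinois J. Math. \textbf{13} (1969), 108--115.

\bibitem[Oli10]{Oli10} B. Oliver, \emph{Extensions of linking systems and fusion systems}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5483--5500.

\bibitem[Oli13]{Oli13} B. Oliver, \emph{Existence and uniqueness of linking systems: Chermak's proof via obstruction theory}, Acta Math. \textbf{211} (2013), 141--175.

\bibitem[Oli16]{Oli16} B. Oliver, \emph{Reduced fusion systems over 2-groups of sectional rank at most 4}, Mem. Amer. Math. Soc. \textbf{239} (2016), no. 1131.

\bibitem[Vil25]{Vil25} J. Villareal, \emph{Rigid automorphisms of linking systems of finite groups of Lie type}, arXiv:2509.21139 (2025).

\end{thebibliography}
\end{document}
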